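\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ew}{\mathcal{E}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\srd}{\operatorname{srd}}
\newcommand{\rank}{\operatorname{rank}}

\title{Towers of Simplices and Faces of Smooth Reflexive Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: Primary 52B20, 14M25; Secondary 13P10, 14J45}

\begin{document}

\begin{abstract}
We prove that every smooth lattice polytope is a face of a smooth reflexive polytope. For polytopes with a fixed normal fan, we determine the least possible ambient dimension asymptotically, up to an absolute constant factor: it is the logarithm of the length of the longest edge. The upper bound is obtained by encoding an addition chain in a Fano tower of projective bundles. It follows that Oda's normality problem, the conjecture of B{\o}gvad and Sturmfels on quadratic equations, and Sturmfels' question on quadratic Gr\"obner bases are each equivalent to their special case for anticanonically embedded toric Fano manifolds. We also show that Ewald's conjecture implies the spanning form of Nill's generalisation to all smooth polytopes.
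\end{abstract}

\maketitle

\section{Introduction}

A lattice polytope is \emph{smooth} if the primitive edge vectors at each vertex form a lattice basis, and \emph{reflexive} if some interior lattice point has lattice distance one from every facet. Smooth polytopes correspond to smooth polarised toric varieties. The smooth reflexive ones correspond to toric Fano manifolds with their anticanonical polarisation, and there are only finitely many in each dimension. Haase--Melnikov~\cite{HM} proved that every lattice polytope is a face of a reflexive polytope, and studied the least dimension in which this happens. Hibi--Tsuchiya~\cite{HT} raised the corresponding question for normal polytopes.

Our main result solves the problem for smooth polytopes.

\begin{theorem}
\label{thm:face}
Every smooth polytope is a face of a smooth reflexive polytope. More generally, for each $r\geq 1$, every smooth polytope is a face of a smooth polytope $Q$ such that $rQ$ is reflexive.
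\end{theorem}

\noindent Thus, given an ample line bundle $L$ on a smooth projective toric variety $X$, there is a toric Fano manifold $Y$ containing $X$ as a torus-invariant subvariety such that $\omega_Y^{-1}\vert_X\cong L$.

\medskip

Define the \emph{smooth reflexive dimension} $\srd(P)$ of a smooth polytope $P$ to be the least dimension of a smooth reflexive polytope having $P$ as a face. Write $\ell(P)$ for the lattice length of the longest edge of $P$.

\begin{theorem}
\label{thm:dimension}
For every smooth projective fan $\Sigma$ there is a constant $C_\Sigma$ such that each lattice polytope $P$ with normal fan $\Sigma$ and with $\ell=\ell(P)\geq 9$ satisfies
\[
\frac{\log \ell}{\log(27/4)}\;\leq\; \srd(P)\;\leq\; \frac{3\log \ell}{\log 3}+C_\Sigma\,\frac{\log \ell}{\log\log \ell}.
\]
\end{theorem}

Neither leading coefficient depends on $\Sigma$, or even on the dimension of $P$. Smoothness changes the order of growth, since a segment of length $\ell$ is an edge of a possibly singular reflexive polytope of dimension $O(\sqrt{\log\ell})$ by \cite{HM}.

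\medskip

Theorem~\ref{thm:face} bears on several open problems. Oda~\cite{Oda} asked whether every smooth polytope has the integer decomposition property; see Curtis--Liu~\cite{CL} for dimension three. The toric ideal of a smooth polytope is conjectured by B{\o}gvad and Sturmfels to be generated by quadrics, and Sturmfels asked whether it has a quadratic Gr\"obner basis (see \cite[Conjecture~13.19]{Sturmfels}). Smooth reflexive polytopes are the standard test case. Extending work reported in \cite{HPPS}, Corey--Payne~\cite{CP} recently showed that all of them up to dimension nine have regular unimodular flag triangulations. We show that the test case, taken in all dimensions, contains the whole problem.

\begin{corollary}
\label{cor:reduction}
Each of the following properties holds for all smooth polytopes if and only if it holds for all smooth reflexive polytopes:
\begin{enumerate}
\item[(i)] the integer decomposition property;
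\item[(ii)] the toric ideal is generated by quadrics;
\item[(iii)] the toric ring is Koszul;
\item[(iv)] the toric ideal has a quadratic Gr\"obner basis;
\item[(v)] there is a unimodular cover;
\item[(vi)] there is a unimodular triangulation (or one that is regular, or flag, or both).
\end{enumerate}
\end{corollary}

There is a similar reduction for the set $\Ew(P)$ of lattice points in $P\cap(-P)$. Ewald's conjecture~\cite{Ewald88} says that $\Ew(P)$ contains a lattice basis when $P$ is smooth and reflexive with interior point $0$. Nill proposed the same conclusion for every smooth polytope with $0$ in its interior; see Crespo--Pelayo--Santos~\cite{CPS}.

\begin{theorem}
\label{thm:ewald}
The set $\Ew(P)$ generates the lattice for every smooth polytope with $0$ in its interior if and only if it does so for every smooth reflexive polytope. In particular, Ewald's conjecture implies both statements.
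\end{theorem}

Corollary~\ref{cor:reduction} and Theorem~\ref{thm:ewald} are equivalences. We neither prove nor disprove the conjectures themselves.

Our ingredients have the following origins. Repeating a homogeneous coordinate is the wedge construction, studied for toric varieties by Ewald~\cite{Ewald86} and Choi--Park~\cite{ChoiPark}. Fano towers of projective bundles with rapidly growing invariants appear in Debarre~\cite{Debarre}. As in Craw~\cite[Theorem~3.3, Corollary~3.8]{Craw}, we present a tower by triangular data and obtain the Fano property by counting coordinates at each stage. The addition chain is a variant of that of Yao~\cite{Yao}.

Section~\ref{sec:weights} gives two operations that preserve smoothness, and Section~\ref{sec:face} combines them to prove Theorem~\ref{thm:face}. The towers are constructed in Section~\ref{sec:towers}, which contains the proof of Theorem~\ref{thm:dimension}. Corollary~\ref{cor:reduction} and Theorem~\ref{thm:ewald} are proved in Sections~\ref{sec:ideals} and~\ref{sec:ewald}.

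\medskip

\noindent\textbf{Notation and conventions:} A lattice polytope carries the affine lattice of integer points in its affine hull, and is considered up to isomorphism of affine lattices. The support of $x\in\RR^E$ is $\{e\in E: x_e\neq 0\}$, and $\ones$ denotes the vector with all entries equal to $1$. Volume is normalised so that a unimodular simplex has volume $1$. Toric rings are taken over a fixed field $\kk$.

\section{Polytopes from weights}
\label{sec:weights}

We describe polytopes as slices of an orthant, since both smoothness and reflexivity are then easy to test.

Let $\Lambda$ be a lattice, and let $w=(w_e)_{e\in E}$ be a finite family in $\Lambda$, whose members we call \emph{weights}. For $\theta\in\Lambda_\RR$, set
\[
P(w,\theta):=\Big\{x\in\RR_{\geq 0}^E : \sum_{e\in E}x_ew_e=\theta\Big\}.
\]
A subset $B\subseteq E$ is a \emph{basis} if $(w_e)_{e\in B}$ is a $\ZZ$-basis of $\Lambda$. We say that $\theta$ is \emph{good} for $w$ if $P(w,\theta)$ is nonempty and bounded, and the support of each of its points contains a basis. Positive multiples of good classes are good.

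\begin{lemma}
\label{lem:good}
Let $\theta\in\Lambda$ be good for $w$.
\begin{enumerate}
\item[(i)] $P(w,\theta)$ is a smooth polytope of dimension $\vert E\vert-\rank\Lambda$.
\item[(ii)] If $r\theta=\sum_{e}w_e$ for an integer $r\geq 1$, then $rP(w,\theta)$ is reflexive with interior point $\ones$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights indexed by the support $B$ of a vertex are linearly independent. Since $B$ contains a basis, it is a basis, so the vertex is integral. Moreover, the coordinates $(x_e)_{e\notin B}$ identify the affine space $\{\sum x_ew_e=\theta\}$ with $\RR^{E\setminus B}$, and its integer points with $\ZZ^{E\setminus B}$. The other coordinates are positive at the vertex, so near the vertex the polytope is the standard orthant. This proves (i).

Every facet contains a vertex, so the lattice distance from any facet is given by one of the coordinates $x_e$. Apply this to $rP(w,\theta)=P(w,r\theta)$, which contains $\ones$, to obtain (ii).
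\end{proof}

\begin{example}
\label{exa:simplex}
Let $\Lambda=\ZZ$, and take $b+1$ weights equal to $1$, where $b\geq 0$. Every real $\theta>0$ is good, and $P(w,\theta)$ is a dilated $b$-simplex.
\end{example}

\begin{example}
\label{exa:cox}
Let $\Sigma$ be a smooth projective fan of dimension $d\geq 1$, with character lattice $M$ and primitive ray generators $n_1,\dots,n_N$. The map $u\mapsto(\langle n_i,u\rangle)_i$ embeds $M$ in $\ZZ^N$, and the quotient $\Lambda$ is the Picard group of the toric variety. Let $w_i\in\Lambda$ be the class of the $i$th unit vector. We call $w=(w_i)$ the \emph{weights of $\Sigma$}. For $\theta=\sum a_iw_i$, the map $u\mapsto(\langle n_i,u\rangle+a_i)_i$ gives an identification
\begin{equation}
\label{eqn:cox}
\{u\in M_\RR:\langle n_i,u\rangle\geq -a_i\text{ for all }i\}\cong P(w,\theta).
\end{equation}

We use the following standard facts \cite[Chapter~6]{CLS}. Each cone $\tau\in\Sigma$ of dimension $d-1$ defines a linear form $\deg_\tau\colon\Lambda\to\ZZ$, the degree on the corresponding curve, and these forms have no common kernel. A class in $\Lambda_\RR$ is \emph{nef} if all its degrees are nonnegative, and \emph{ample} if they are all positive. For ample $\theta$, the polytope \eqref{eqn:cox} has normal fan $\Sigma$, facets $\{x_i=0\}$ and edge lengths $\deg_\tau\theta$. Every lattice polytope with normal fan $\Sigma$ arises from an ample $\theta\in\Lambda$.

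Every ample $\theta\in\Lambda_\RR$ is good. Indeed, the coordinates vanishing at a point of $P(w,\theta)$ index rays of some maximal cone $\sigma$. The ray generators of $\sigma$ form a lattice basis, so the weights of the rays outside $\sigma$ form a basis of $\Lambda$.
\end{example}

The first operation repeats weights. For $m\in\ZZ_{>0}^E$, let $w^m$ be the family containing $m_e$ copies of $w_e$ for each $e$. Let $\pi$ be the linear map to $\RR^E$ that adds the coordinates belonging to copies of the same $e$.

\begin{lemma}
\label{lem:wedge}
If $\theta\in\Lambda_\RR$ is good for $w$, then it is good for $w^m$, and $P(w,\theta)$ is a face of $P(w^m,\theta)$.
\end{lemma}

\begin{proof}
The set $P(w^m,\theta)$ consists of the nonnegative $x$ with $\pi(x)\in P(w,\theta)$, so it is nonempty and bounded. If $B$ is a basis in the support of $\pi(x)$, then each $e\in B$ has a copy in the support of $x$. Choosing one such copy for each $e$ gives a basis for $w^m$. The required face is obtained by setting to zero all copies of each coordinate but the first.
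\end{proof}

The second operation lets $\theta$ vary over another polytope.

\begin{lemma}
\label{lem:twist}
Let $\eta\in\Lambda'_\RR$ be good for weights $v=(v_f)_{f\in F}$ in a lattice $\Lambda'$. Let $\theta\in\Lambda_\RR$, let $A_f\in\Lambda$ for $f\in F$, and suppose that $\theta(y):=\theta+\sum_f y_fA_f$ is good for $w$ whenever $y\in P(v,\eta)$. Then $(\eta,\theta)$ is good for the weights
\[
(v_f,-A_f)\quad(f\in F),\qquad (0,w_e)\quad(e\in E)
\]
in $\Lambda'\oplus\Lambda$, and the associated polytope is $\{(y,x): y\in P(v,\eta),\ x\in P(w,\theta(y))\}$.
\end{lemma}

\begin{proof}
The last statement restates the defining equations, and shows that the set is nonempty. A vector $(y,x)$ in its recession cone has $y=0$, because $P(v,\eta)$ is bounded. It then has $x=0$, because the fibres are bounded. Hence the set is bounded. At any of its points, choose a basis for $v$ in the support of $y$ and a basis for $w$ in the support of $x$. The corresponding weights form a block triangular matrix with unimodular diagonal blocks, so they are a basis of $\Lambda'\oplus\Lambda$.
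\end{proof}

\section{A reflexive polytope with a given face}
\label{sec:face}

In this section and the next, $\Sigma$ is a smooth projective fan of dimension $d\geq 1$ with weights $w_1,\dots,w_N$. Repeating weights increases their sum, while the operation of Lemma~\ref{lem:twist} subtracts nef classes from it. We balance the two effects.

\begin{proposition}
\label{prop:balance}
Let $r\geq 1$, and let $\eta\in\Lambda'$ be good for weights $(v_f)_{f\in F}$. Let $\theta\in\Lambda$ be ample, let each $A_f\in\Lambda$ be nef, and let $m\in\ZZ_{>0}^N$. Suppose that
\begin{equation}
\label{eqn:balance}
\sum_f v_f=r\eta\qquad\text{and}\qquad\sum_i m_iw_i=r\theta+\sum_f A_f.
\end{equation}
Then, with $\theta(y)=\theta+\sum_f y_fA_f$, the polytope
\[
Q:=\big\{(y,x): y\in P(v,\eta),\ x\in P(w^m,\theta(y))\big\}
\]
has the following properties:
\begin{enumerate}
\item[(i)] $Q$ is smooth of dimension $\dim P(v,\eta)+d+\sum_i(m_i-1)$;
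\item[(ii)] $rQ$ is reflexive;
\item[(iii)] $P(w,\theta(y))$ is a face of $Q$ for every vertex $y$ of $P(v,\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $y\geq 0$ the class $\theta(y)$ is ample, so it is good for $w^m$ by Example~\ref{exa:cox} and Lemma~\ref{lem:wedge}. Lemma~\ref{lem:twist} presents $Q$ as the polytope of the good class $(\eta,\theta)$. Since $\rank\Lambda=N-d$, part (i) follows from Lemma~\ref{lem:good}(i). The weights of $Q$ sum to $r(\eta,\theta)$ by \eqref{eqn:balance}, so part (ii) follows from Lemma~\ref{lem:good}(ii).

A vertex $y$ of $P(v,\eta)$ is integral, and its preimage in $Q$ is a face isomorphic to $P(w^m,\theta(y))$. Now apply Lemma~\ref{lem:wedge}.
\end{proof}

The multiplicities $m$ will be supplied by the next observation.

\begin{lemma}
\label{lem:interior}
If $\theta\in\Lambda$ is ample and $k\geq d+1$, then $k\theta=\sum_i m_iw_i$ for some $m\in\ZZ_{>0}^N$.
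\end{lemma}

\begin{proof}
Let $m$ be a sum of $k$ vertices of $P(w,\theta)$, with repetition allowed, of which $d+1$ are affinely independent. No facet contains all of these, so every coordinate of $m$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
A point is a face of a segment, so we may assume that the given polytope has dimension $d\geq 1$. Write it as $P(w,\theta)$ with $\theta\in\Lambda$ ample. Take $2r$ weights $v_f=1$ in $\ZZ$ and set $\eta=2$. Put $A_1=d\theta$, and $A_f=0$ for $f>1$. Choose $m$ with $\sum m_iw_i=(d+r)\theta$ by Lemma~\ref{lem:interior}. Then \eqref{eqn:balance} holds. The vertex $y=(0,2,0,\dots,0)$ of $P(v,\eta)$ has $\theta(y)=\theta$, so Proposition~\ref{prop:balance} gives the result.
\end{proof}

\begin{example}
For the unit segment we have $w=(1,1)$ and $\theta=1$. With $r=1$ and $m=(1,1)$, the polytope $Q$ is cut out of the orthant by $y_1+y_2=2$ and $x_1+x_2=1+y_1$. This is the anticanonical polygon of the blow-up of $\mathbb{P}^2$ at a point, and the unit segment corresponds to the exceptional curve. For a segment of length $\ell$, the same recipe gives a polytope of dimension $2\ell$.
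\end{example}

\section{Towers and the smooth reflexive dimension}
\label{sec:towers}

The construction above has dimension at least linear in the size of $\theta$. To do better, we keep $\theta$ and the classes $A_f$ bounded, and replace the simplex $P(v,\eta)$ by a smooth reflexive polytope having a vertex with prescribed large coordinates.

A \emph{program} is an array $b=(b_{ji})_{0\leq i<j\leq h}$ of nonnegative integers. Its \emph{values} are defined recursively by
\[
c_j:=1+\sum_{i<j}b_{ji}c_i\qquad(0\leq j\leq h),
\]
so that $c_0=1$. Step $j$ has \emph{cost} $b_j:=\sum_{i<j}b_{ji}$, and the program has cost $\vert b\vert:=\sum_j b_j$. Introduce variables $y_{jk}\geq 0$ for $0\leq j\leq h$ and $0\leq k\leq b_j$, and let $T_b$ be the set of solutions of
\begin{equation}
\label{eqn:tower}
\sum_{k=0}^{b_j}y_{jk}=1+\sum_{i<j}b_{ji}\,y_{i0}\qquad(0\leq j\leq h).
\end{equation}
Once the earlier variables are fixed, each equation defines a simplex. The toric variety of $T_b$ is a tower of projective bundles.

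\begin{lemma}
\label{lem:tower}
The equations \eqref{eqn:tower} present $T_b$ as $P(v,\eta)$, where $\eta$ is good and equals the sum of the weights. Thus $T_b$ is a smooth reflexive polytope of dimension $\vert b\vert$. It has a vertex at which $y_{j0}=c_j$ for all $j$.
\end{lemma}

\begin{proof}
The equation for $j=0$ is $y_{00}=1$, which is a case of Example~\ref{exa:simplex}. The right-hand side of each later equation is positive for nonnegative values of the earlier variables. Goodness therefore follows by induction from Example~\ref{exa:simplex} and Lemma~\ref{lem:twist}.

At the point $\ones$, both sides of \eqref{eqn:tower} equal $1+b_j$. Hence $\eta$ is the sum of the weights, and Lemma~\ref{lem:good} applies. Finally, the face on which $y_{jk}=0$ for all $k>0$ is the single point with $y_{j0}=c_j$.
\end{proof}

A fixed number of integers can be computed at nearly the cost of one. The idea, due to Yao~\cite{Yao}, is to expand in a large base and to collect the terms having the same digit.

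\begin{lemma}
\label{lem:chain}
Let $e_1,\dots,e_s$ be positive integers not exceeding $\ell$, and set $t=\lfloor\log_3\ell\rfloor$. For every integer $k\geq 1$ there is a program of cost at most
\[
3t+s\Big(\frac{t}{k}+1+2\cdot 9^k\Big)
\]
whose values include $e_1,\dots,e_s$.
\end{lemma}

\begin{proof}
Define $u_0=1$ and $u_{i+1}=1+3u_i$. Begin with $t$ steps that compute $u_1,\dots,u_t$, at total cost $3t$. Put $D=2\cdot 3^k$ and $q=\lfloor t/k\rfloor$. For $p\geq 0$ we have
\[
u_{k(p+1)}=3^ku_{kp}+\tfrac12(3^k-1)<D\,u_{kp},
\]
while $u_{k(q+1)}\geq 3^{t+1}>\ell$. Division with remainder by $u_{kq},u_{k(q-1)},\dots,u_0$ in turn therefore writes every integer in $[0,\ell]$ as $\sum_{p=0}^q\delta_pu_{kp}$, with digits $0\leq\delta_p<D$.

Now let $e$ be one of the given integers. If $e\leq\binom{D}{2}$, compute it in one step as $1+(e-1)c_0$, at cost $e-1$. Otherwise, expand
\[
e-1-\binom{D}{2}=\sum_{p=0}^q\delta_pu_{kp}.
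\]
For each $1\leq\delta<D$, add a step with value
\[
g_\delta:=1+\sum_{\{p\,:\,\delta_p=\delta\}}u_{kp},
\]
where the sum may be empty. Each $p$ occurs at most once, so these steps together cost at most $q+1$. One more step, of cost $\binom{D}{2}$, has value
\[
1+\sum_{\delta=1}^{D-1}\delta g_\delta=1+\binom{D}{2}+\sum_{p=0}^q\delta_pu_{kp}=e.
\]
In either case $e$ adds at most $q+1+\binom{D}{2}$ to the cost, and $\binom{D}{2}<2\cdot 9^k$.
\end{proof}

For the lower bound we use the theorem of Casagrande~\cite{Casagrande} that a simplicial reflexive polytope of dimension $n$ has at most $3n$ vertices.

\begin{lemma}
\label{lem:lower}
Every edge of a smooth reflexive polytope $Q$ of dimension $n$ has lattice length at most $\binom{3n}{n}\leq(27/4)^n$.
\end{lemma}

\begin{proof}
Place the interior point of $Q$ at $0$. The polar polytope $Q^\vee$ is the convex hull of the primitive inner facet normals of $Q$, and the vertices of each of its facets form a lattice basis. Its volume thus equals its number of facets, which is at most $\binom{3n}{n}$ by Casagrande's theorem.

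Let $[p,p']$ be an edge of $Q$ of length $\ell$. Let $\nu$ be the normal of the facet that contains $p$ but not $p'$. Smoothness at $p$ gives $\langle\nu,p'-p\rangle=\ell$, so $\langle\nu,p'\rangle=\ell-1$. The facet of $Q^\vee$ dual to $p'$ is a unimodular simplex in the hyperplane $\langle\,\cdot\,,p'\rangle=-1$. Its convex hull with $\nu$ lies in $Q^\vee$ and has volume $\ell$. Hence $\ell\leq\binom{3n}{n}$. The remaining inequality follows from $\binom{3n}{n}(1/3)^n(2/3)^{2n}\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
An edge of a face of $Q$ is an edge of $Q$, so the lower bound follows from Lemma~\ref{lem:lower}.

For the upper bound we first make some choices depending only on $\Sigma$. By Gordan's lemma, the monoid of nef classes in $\Lambda$ has finitely many nonzero generators $H_1,\dots,H_s$. By Dickson's lemma applied to the vectors $(\deg_\tau\theta)_\tau$, there is a finite set $\Theta\subset\Lambda$ of ample classes such that every ample class in $\Lambda$ is the sum of a member of $\Theta$ and a nef class. For each $\theta\in\Theta$ and $J\subseteq\{1,\dots,s\}$, put $\theta_J:=\theta+\sum_{j\in J}H_j$, and use Lemma~\ref{lem:interior} to fix $m=m(\theta,J)\in\ZZ_{>0}^N$ with
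\begin{equation}
\label{eqn:choice}
\sum_i m_iw_i=(d+1)\theta_J.
\end{equation}
Let $C_0$ be the maximum of $d+\sum_i(m_i-1)$ over these finitely many choices.

Now write $P=P(w,L)$ with
\[
L=\theta+\sum_{j\in J}e_jH_j,
\]
where $\theta\in\Theta$ and the $e_j$ are positive integers. Each $H_j$ has $\deg_\tau H_j\geq 1$ for some $\tau$, and so $e_j\leq\deg_\tau L\leq\ell$. Apply Lemma~\ref{lem:chain} to the $e_j$ with $k=\lceil\frac14\log_3t\rceil$. Since $\ell\geq 9$, we have $t\geq 2$, $k\geq 1$ and $9^k\leq 9\sqrt t$. The resulting program satisfies
\begin{equation}
\label{eqn:cost}
\vert b\vert\leq 3t+s\Big(\frac{4t}{\log_3t}+1+18\sqrt t\Big).
\end{equation}

Let $P(v,\eta)$ be the product of $T_b$ with the segment $\{z_1,z_2\geq 0: z_1+z_2=2\}$. By Lemmas~\ref{lem:tower} and~\ref{lem:twist}, the class $\eta$ is good and equals the sum of the weights. Let $y^*$ be the vertex given by Lemma~\ref{lem:tower} on the first factor and by $z_1=0$ on the second.

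Attach the class $d\theta_J$ to the coordinate $z_1$. For each $j\in J$, attach $H_j$ to a coordinate of $T_b$ whose value at $y^*$ is $e_j$. Let $A_f$ be the sum of the classes attached to the coordinate $f$. Each $A_f$ is nef, and
\[
\theta+\sum_f A_f=(d+1)\theta_J,\qquad \theta+\sum_f y^*_fA_f=L.
\]
By \eqref{eqn:choice}, Proposition~\ref{prop:balance} applies with $r=1$. It exhibits $P$ as a face of a smooth reflexive polytope of dimension at most $\vert b\vert+1+C_0$. The upper bound follows from \eqref{eqn:cost}.
\end{proof}

\begin{remark}
Some dependence on $\Sigma$ is unavoidable. A face has no more facets than the ambient polytope, so Casagrande's theorem also gives $\srd(P)\geq N/3$. We do not know the optimal leading coefficient in Theorem~\ref{thm:dimension}.
\end{remark}

\section{Toric ideals and triangulations}
\label{sec:ideals}

Let $Q$ be a lattice polytope. Its toric ring $\kk[Q]$ is the semigroup algebra generated by the points $(u,1)$, where $u$ is a lattice point of $Q$. Its toric ideal $I_Q$ is the kernel of the map to $\kk[Q]$ from the polynomial ring $S_Q$ with one variable for each such $u$. The polytope has the \emph{integer decomposition property} if, for all $k\geq 1$, each lattice point of $kQ$ is a sum of $k$ lattice points of $Q$. The following fact is well known, and we recall the argument.

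\begin{lemma}
\label{lem:hereditary}
Each property in Corollary~\ref{cor:reduction} passes from $Q$ to every face $P$ of $Q$.
\end{lemma}

\begin{proof}
A sum of $k$ points of $Q$ lies in $kP$ only if every summand lies in $P$. This proves the claim for (i). It also shows that if one monomial of a binomial in $I_Q$ lies in $S_P$, then so does the other.

Given a set of binomials generating $I_Q$, set to zero the variables outside $S_P$. Each binomial is unchanged or becomes zero, and those that remain generate $I_P$. Given a Gr\"obner basis of $I_Q$ consisting of binomials, any member whose leading monomial divides a monomial of $S_P$ lies in $I_P$. These members therefore form a Gr\"obner basis of $I_P$. This treats (ii) and (iv).

The same specialisation makes $\kk[P]$ a graded algebra retract of $\kk[Q]$. A graded algebra retract of a Koszul algebra is Koszul by Ohsugi--Herzog--Hibi~\cite{OHH}, which gives (iii).

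Finally, a unimodular simplex in $Q$ meets $P$ in one of its own faces, which is again unimodular. Covers and triangulations thus restrict to $P$. For a finite cover, the simplices of dimension less than $\dim P$ can be discarded, since the union of the others is closed and dense in $P$. Regularity is preserved by restricting the height function. Flagness is preserved because the restricted triangulation is the induced subcomplex on the vertices lying in $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reduction}]
One implication is trivial. The other follows from Theorem~\ref{thm:face} and Lemma~\ref{lem:hereditary}.
\end{proof}

\begin{remark}
For any fixed $r\geq 1$, the same proof reduces each problem to smooth polytopes $Q$ with $rQ$ reflexive. Restricting to Gorenstein polytopes of large index therefore makes none of them easier.
\end{remark}

\section{Symmetric lattice points}
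\label{sec:ewald}

Ewald's conjecture concerns an interior point, so it does not pass to faces in an evident way. Here we use the projection $\pi$ from Section~\ref{sec:weights} instead.

\begin{proposition}
\label{prop:ewald}
Let $P\subset M_\RR$ be a smooth polytope with $0$ in its interior. There is a smooth reflexive polytope $Q\subset\widetilde M_\RR$ with interior point $0$, and a surjection $\pi\colon\widetilde M\to M$, such that
\begin{enumerate}
\item[(i)] $\pi(\Ew(Q))=\Ew(P)$; and
\item[(ii)] the kernel of $\pi$ has a basis contained in $\Ew(Q)$.
\end{enumerate}
In particular, $\pi$ induces an isomorphism $\widetilde M/\ZZ\Ew(Q)\cong M/\ZZ\Ew(P)$.
\end{proposition}

\begin{proof}
Use the notation of Example~\ref{exa:cox}, and identify $M$ with $\{u\in\ZZ^N:\sum u_iw_i=0\}$. Then $P$ is defined by $u_i\geq -a_i$ for positive integers $a_i$, and
\[
\Ew(P)=\{u\in M:\vert u_i\vert\leq a_i\text{ for all }i\}.
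\]
The ample class $\theta=\sum a_iw_i$ is the sum of the weights in $w^a$. By Lemmas~\ref{lem:wedge} and~\ref{lem:good}, the polytope $Q:=P(w^a,\theta)-\ones$ is smooth and reflexive. Index its coordinates as $\xi_{ik}$ with $1\leq k\leq a_i$, so that $\pi(\xi)_i=\sum_k\xi_{ik}$. Its lattice $\widetilde M$ consists of the integer vectors $\xi$ with $\pi(\xi)\in M$, and this surjects onto $M$. Since $Q$ is defined by $\xi_{ik}\geq -1$, we have
\[
\Ew(Q)=\big\{\xi\in\widetilde M:\xi_{ik}\in\{-1,0,1\}\text{ for all }i,k\big\}.
\]
The sums of $a_i$ elements of $\{-1,0,1\}$ are exactly the integers in $[-a_i,a_i]$, which proves (i). For (ii), take the vectors with entry $1$ in position $(i,1)$, entry $-1$ in position $(i,k)$ for one $k>1$, and zeros elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ewald}]
By Proposition~\ref{prop:ewald}, the set $\Ew(P)$ generates $M$ if and only if $\Ew(Q)$ generates $\widetilde M$. Ewald's conjecture for $Q$ implies the latter.
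\end{proof}

\begin{remark}
If $\Ew(P)$ contains a basis of $M$, then lifting it by (i) and adjoining the basis in (ii) gives a basis of $\widetilde M$ in $\Ew(Q)$. In the other direction, a basis of $\widetilde M$ projects to a generating set of $M$, and a generating set need not contain a basis. For this reason we deduce only the spanning form of Nill's conjecture from Ewald's.
\end{remark}

\end{document}
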